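\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\tb}{\mathit{tb}}

\title{Legendrian Eyes and Brunnian Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Legendrian links whose front consists of eyes, that is, of curves with two cusps and no self-crossings. We show that such a link is the standard Legendrian unlink as soon as its components are unlinked in pairs. In particular, no Brunnian link with three or more components has a front of this kind, which answers a question of Breen, Christian and Wu.

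The proof also shows that the Kauffman polynomial detects the unlink among these links, and that such a diagram of the unlink can be untangled without adding crossings. For an arbitrary front, we find that an oriented ruling without clasps produces a ribbon surface of maximal Euler characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Borromean rings show that a link is not determined by its two-component sublinks. Restricting the shape of the components can rule out this behavior. Freedman and Skora \cite{FS} proved that round circles which are unlinked in pairs form an unlink, so that no Brunnian link can be made of round circles. Here a link is called \emph{Brunnian} if it has at least three components and is nontrivial, while all its proper sublinks are trivial.

The simplest shape for a Legendrian knot is the \emph{eye}, a front with two cusps and no crossings. Unions of eyes occur throughout Legendrian knot theory, since a normal ruling \cite{ChP,F} of any front cuts it into eyes. They are much more flexible than unions of round circles: the two strands of an eye are graphs of essentially arbitrary functions, and two eyes may cross any number of times.

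In their work on hard diagrams of the Legendrian unknot, Breen, Christian and Wu \cite{BCW} resolve a writhe two front of the standard unknot into three eyes. By excluding certain clasped regions, they show that any two of these are unlinked, possibly after Reidemeister III moves. They also observe that there are Legendrian Brunnian links, with any number of components, in which each component is a standard unknot. This leads them to ask \cite[Question 4.2]{BCW} whether a Brunnian link can have a front consisting of eyes. In this paper we show that it cannot.

We sweep a vertical line across the front. Each eye meets the line in two points, so each position of the line gives a chord diagram. When two chords are interlaced, we record which eye passed in front as they became so. This defines a directed graph, which changes one edge at a time. If the graph never has a directed cycle, the link can be untangled from left to right. The main point is that in a front the descending strand always passes in front. As a result, a minimal directed cycle has a handedness: a crossing can only create cycles of one handedness and, when the eyes are unlinked in pairs, can only destroy cycles of the other.

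\subsection*{Results}

We now give precise statements. A \emph{clasp} is a maximal interval over which two eyes are interlaced, and on both sides of which they are disjoint, or on both sides of which they are nested; see Definition \ref{def:clasp}. The \emph{standard unlink} is a union of eyes lying over disjoint intervals of the $x$-axis. In Section \ref{subsec:proof} we prove:

\begin{theorem}\label{thm:main}
Let $\Lambda\subset\bR^3$ be an oriented Legendrian link whose front $\Phi$ consists of $n$ eyes. The following are equivalent.
\begin{enumerate}
\item $\Lambda$ is Legendrian isotopic to the standard unlink.
\item $\Lambda$ is smoothly an unlink.
\item Every two-component sublink of $\Lambda$ is smoothly an unlink.
\item $\Lambda$ has the Kauffman polynomial of the $n$-component unlink.
\item $\Phi$ has exactly one normal ruling.
\item $\Phi$ has no clasps.
\end{enumerate}
\end{theorem}

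The implication from (3) to (2) answers the question of \cite{BCW}:

\begin{corollary}
No Brunnian link has a Legendrian representative whose front consists of eyes.
\end{corollary}

Condition (6) can be checked in one pass through the list of cusps and crossings. When it holds, the proof supplies an explicit simplification of the underlying link diagram. Proposition \ref{prop:untangle} gives:

\begin{theorem}\label{thm:monotone}
Suppose a front of an unlink consists of $n$ eyes and has $c$ crossings. Discarding crossingless circles as they appear, one can reduce its link diagram to the empty diagram by at most $cn^2/4$ smooth Reidemeister moves, none of which increases the number of crossings.
\end{theorem}

Finally, there is a consequence for arbitrary fronts (Proposition \ref{prop:ribbon}):

\begin{corollary}\label{cor:genus}
Suppose a front of a Legendrian knot $\Lambda$ has an oriented normal ruling whose eyes have no clasps. Then the smooth slice genus of $\Lambda$ is $(\tb(\Lambda)+1)/2$, and it is attained by a ribbon surface.
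\end{corollary}

Clasps between the eyes of a ruling were studied by Atiponrat \cite{A} in connection with Lagrangian fillings, and are used in \cite{BCW} as described above. That a clasp obstructs triviality follows quickly from a theorem of Rutherford \cite{Ru}, as we explain in Section \ref{sec:rulings}. The new content of Theorem \ref{thm:main} is the converse, for any number of eyes, which occupies Sections \ref{sec:graph} and \ref{sec:untangle}.

\section{Fronts made of eyes}\label{sec:basics}

\subsection{Conventions}

We equip $\bR^3$ with the contact structure $\ker(dz-y\,dx)$; see \cite{Et} for background. The front of a Legendrian link is its projection to the $xz$-plane. All fronts are taken to be generic: their only singularities are cusps and transverse double points, and these have distinct $x$-coordinates. We call those coordinates \emph{singular}, and all other values of $x$ \emph{regular}.

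A front becomes a link diagram when its cusps are rounded and, at each crossing, the strand of smaller slope is drawn as the over-strand. We will use this rule in the following form:
\begin{equation}\label{eq:rule}
\parbox{0.8\textwidth}{\itshape Just to the left of a crossing, the over-strand is the higher of the two strands. Just to the right, it is the lower.}
\end{equation}

An \emph{eye} is the front of a knot with two cusps and no crossings. Thus it is the union of the graphs of two functions $l\le u$ on an interval $[a,b]$, which agree only at $a$ and $b$. We say that it is \emph{present} at $x$ if $a<x<b$. A front \emph{consists of eyes} if the front of each component is an eye. Different eyes may cross one another.

\subsection{Interlacing and clasps}

Let $\Phi$ consist of eyes, and let $x$ be regular. Each eye present at $x$ determines an interval $[l(x),u(x)]$. Two such eyes are \emph{disjoint} or \emph{nested} at $x$ if their intervals are, and \emph{interlaced} otherwise.

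A crossing of two eyes exchanges an endpoint of one interval with an adjacent endpoint of the other. It therefore changes that pair from interlaced to non-interlaced or conversely, and affects no other pair. Near one of its cusps, an eye is interlaced with no other eye. Consequently the values of $x$ at which two given eyes are interlaced form finitely many open intervals, each of which begins and ends at a crossing of these two eyes and contains no other crossing between them. We call these intervals the \emph{periods} of the pair.

\begin{definition}\label{def:clasp}
A period is a \emph{clasp} if the two eyes are disjoint both just before and just after it, or nested both just before and just after it. In the nested case we do not require the same eye to be on the inside both times.
\end{definition}

Whether a period is a clasp depends only on the two eyes involved. In particular, if $\Phi$ has no clasps, neither does any front obtained by deleting some of its eyes.

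\begin{example}
Place one eye above another, and push its lower strand a little way across the upper strand of the other. This makes a clasp of the disjoint kind. If instead two eyes overlap side by side, so that each contains one cusp of the other and they cross twice, we get a clasp of the nested kind. Both fronts represent Hopf links.
\end{example}

\begin{lemma}\label{lem:over}
A period is not a clasp if and only if the same eye is the over-strand at both of the crossings which bound it.
\end{lemma}

\begin{proof}
Over the period, number the four strands $1,2,3,4$ from bottom to top. One eye, $L$, has strands $1$ and $3$, and the other, $U$, has strands $2$ and $4$. On the far side of a crossing of $2$ with $3$ the eyes are disjoint. On the far side of a crossing of $1$ with $2$, or of $3$ with $4$, they are nested.

By \eqref{eq:rule}, the over-strand has the smaller number at the left end of the period, and the larger number at the right end. So it belongs to the following eye:
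\[
\begin{array}{l|cc}
 & \text{left end} & \text{right end}\\ \hline
\text{disjoint on the far side} & U & L\\
\text{nested on the far side} & L & U
\end{array}
\]
The two ends give the same eye exactly when they lie in different rows.
\end{proof}

\section{Clasps and rulings}\label{sec:rulings}

\subsection{Review of normal rulings}

Let $\Phi$ be any front. A \emph{normal ruling} \cite{ChP,F} is a choice, for each regular $x$, of a perfect matching of the strands of $\Phi$ over $x$. The matching is locally constant, and is subject to the following conditions at singular values.
\begin{enumerate}
\item The two strands meeting at a cusp are matched with each other, and the matching of the other strands does not change there.
\item The two strands meeting at a crossing are not matched with each other.
\item At a crossing, either the matching follows the strands through the crossing, or else it is the same on both sides when the strands are numbered by height. In the second case the crossing is called a \emph{switch}, and the two matched pairs involved must not be interlaced.
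\end{enumerate}
We impose no grading condition. A normal ruling of an oriented front is \emph{oriented} if all its switches are positive crossings.

To \emph{resolve} a crossing is to replace it by two disjoint strands running from left to right. Resolving the switches of a normal ruling gives a front consisting of eyes, called the eyes of the ruling. Conversely, a front consisting of eyes has a normal ruling with no switches, which we call \emph{tautological}.

Write $F_\Lambda(a,z)$ for the Kauffman polynomial of $\Lambda$ in its Dubrovnik form, with the conventions of \cite{Ru}. Its value on the $n$-component unlink is $(1+(a-a^{-1})/z)^{n-1}$.

\begin{theorem}[Rutherford \cite{Ru}]\label{thm:rutherford}
Suppose a front of $\Lambda$ has $n$ left cusps and at least one normal ruling. Then the coefficient of the highest power of $a$ in $F_\Lambda$ is
\[
\sum_\rho z^{\,s(\rho)-n+1},
\]
where $\rho$ runs over the normal rulings and $s(\rho)$ is the number of switches.
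\end{theorem}

\subsection{A ruling for every clasp}

\begin{proposition}\label{prop:second}
If a front consisting of eyes has a clasp, then it has at least two normal rulings.
\end{proposition}

\begin{proof}
Let $(x_0,x_1)$ be the clasp. For regular $x$ in or near this interval, number the four strands of the two eyes by height. Inside the interval, the tautological ruling matches them as $\{1,3\},\{2,4\}$. By the definition of a clasp, it gives one and the same matching $\tau$ just to the left of $x_0$ and just to the right of $x_1$, namely either $\{1,2\},\{3,4\}$ or $\{1,4\},\{2,3\}$.

Modify the tautological ruling by using $\tau$ on these four strands throughout $(x_0,x_1)$. Within the interval the four strands have no cusps and do not cross one another. So the conditions for a normal ruling hold at every singular value inside it, and there are no switches there.

At $x_0$ and at $x_1$, the new matching is the same on both sides when strands are numbered by height. The two crossing strands are not matched, because just outside the interval they belong to different eyes. The two pairs of $\tau$ are not interlaced. We have therefore constructed a normal ruling with two switches.
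\end{proof}

\section{The crossing graph}\label{sec:graph}

Let $\Phi$ be a front consisting of eyes, with no clasps.

\begin{definition}
For regular $x$, the \emph{crossing graph} $\Gamma_x$ is the following directed graph. Its vertices are the eyes present at $x$, and two of them are joined by an edge if they are interlaced at $x$. In that case $x$ lies in a period of the pair, and the edge is directed away from the eye which is the over-strand at both ends of this period.
\end{definition}

The direction is well defined by Lemma \ref{lem:over}. As $x$ passes a cusp, $\Gamma_x$ gains or loses an isolated vertex. As $x$ passes a crossing, it gains or loses one edge, and all other edges keep their directions. In this section we show that $\Gamma_x$ never has a directed cycle.

\subsection{Cycles of chords}

A \emph{chord diagram} is a finite set of points on an oriented circle, divided into pairs called chords. Two chords are interlaced if their endpoints alternate. Chord diagrams whose interlacing graph is a cycle are well understood; we prove the one property that we need.

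\begin{lemma}\label{lem:chords}
Let $k\ge3$. Consider a diagram with chords indexed by $\bZ/k$, in which $i$ and $j$ are interlaced exactly when $j=i\pm1$. Then at most one of the following occurs.
\begin{enumerate}
\item[(a)] For some $i$, an endpoint of $i$ is immediately followed by an endpoint of $i+1$.
\item[(b)] For some $j$, an endpoint of $j+1$ is immediately followed by an endpoint of $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing the orientation of the circle exchanges (a) and (b), so we are free to do so.

If $k=3$, each chord has two endpoints of other chords on either side of it. Up to reversal the circle then reads $2,1,0,2,1,0$, and (a) does not occur.

Suppose $k\ge4$. The endpoints of $i$ divide the circle into two open arcs. Each of the $k-3$ chords $i+2,\ldots,i-2$ has both its endpoints in one of these arcs. Consecutive chords in this list are interlaced, so they all lie in the same arc. Call the other arc $A_i$. It contains one endpoint of $i-1$, one endpoint of $i+1$, and no further endpoints.

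We claim that, for a suitable orientation of the circle, the closure of every $A_i$ reads
\begin{equation}\label{eq:word}
i,\quad i-1,\quad i+1,\quad i.
\end{equation}
Choose the orientation so that this holds for $i=0$, and suppose it holds for $i$. The third point $e$ in \eqref{eq:word} is an end of the arc $A_{i+1}$. That arc contains exactly two endpoints, one of $i$ and one of $i+2$. Since $k\ge4$, neither of these chords is $i-1$. So $A_{i+1}$ does not contain the endpoint just before $e$, and must run forward from $e$. Its closure therefore reads $i+1,i,i+2,i+1$. This proves the claim by induction.

It follows that the two endpoints of $i+1$ are immediately preceded by endpoints of $i-1$ and of $i+2$, respectively. Neither is preceded by an endpoint of $i$, so (a) does not occur.
\end{proof}

\subsection{Acyclicity}

\begin{proposition}\label{prop:acyclic}
If $\Phi$ consists of eyes and has no clasps, then $\Gamma_x$ has no directed cycle for any regular $x$.
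\end{proposition}

\begin{proof}
Suppose otherwise, and choose a counterexample with the least possible number $k$ of eyes. Deleting eyes replaces each crossing graph by an induced subgraph. So any directed cycle, in any of the graphs $\Gamma_x$, passes through all $k$ eyes. As two vertices are joined by at most one edge, $k\ge3$. Moreover:
\begin{equation}\label{eq:induced}
\text{\itshape if $\Gamma_x$ contains a directed cycle, then it has no other edges.}
\end{equation}
Indeed, an additional edge, whatever its direction, would form a shorter directed cycle with part of the given one.

Fix a regular $x$ for which $\Gamma_x$ is a directed cycle, and index the eyes by $\bZ/k$ so that the edges are $i\to i+1$. Let $x_-<x<x_+$ be the nearest singular values. The crossing graph is constant on $(x_-,x_+)$. There all $k$ eyes are present and none is an isolated vertex, so neither $x_-$ nor $x_+$ comes from a cusp. Both therefore come from crossings.

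The two eyes which cross at $x_+$ must be interlaced over $(x_-,x_+)$. Otherwise the graph just to the right of $x_+$ would consist of our cycle and one more edge, contradicting \eqref{eq:induced}. The same argument applies at $x_-$. Thus $x_-$ is the left end of a period of some pair $i,i+1$, and $x_+$ is the right end of a period of some pair $j,j+1$, and both periods contain $x$. By the definition of $\Gamma_x$, the over-strand at $x_-$ belongs to $i$, and the over-strand at $x_+$ belongs to $j$.

Now read the strands over $x$ from bottom to top. Rule \eqref{eq:rule} at $x_-$ shows that a strand of $i$ is immediately followed by a strand of $i+1$. The same rule at $x_+$ shows that a strand of $j+1$ is immediately followed by a strand of $j$. Closing up the vertical line to a circle, we contradict Lemma \ref{lem:chords}.
\end{proof}

\section{Untangling}\label{sec:untangle}

In this section Reidemeister moves are the ordinary moves on link diagrams. The intermediate diagrams need not be fronts.

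\subsection{Reduced tangles}

Consider a tangle diagram in a left half-plane. We call it \emph{reduced} if it is a union of simple arcs with endpoints on the boundary line, any two of which cross at most once. Two arcs of a reduced diagram cross exactly when their endpoints are interlaced. The \emph{graph} of a reduced diagram has a vertex for each arc, and for each crossing an edge from the over-strand to the under-strand.

A Reidemeister III move can be performed on a triangular face unless its three crossings form a directed triangle in this graph. The move keeps the diagram reduced and does not change the graph.

\begin{lemma}\label{lem:bigon}
Let $T$ be a reduced diagram with at most $n$ arcs, whose graph $\Gamma$ has no directed cycle. Let $\alpha\to\beta$ be an edge, and suppose an endpoint of $\alpha$ is adjacent to an endpoint of $\beta$. Extend $T$ to the right by crossing these two ends, with $\alpha$ as the over-strand.

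Then at most $\binom{n-1}{2}$ moves of type III, followed by one crossing-removing move of type II, turn the result into a reduced diagram whose graph is $\Gamma$ with the edge $\alpha\to\beta$ deleted.
\end{lemma}

\begin{proof}
We follow Steinitz's classical method for emptying a bigon. Let $w$ be the crossing of $\alpha$ and $\beta$ in $T$. The segments of $\alpha$ and $\beta$ from $w$ to the two adjacent endpoints, together with the boundary interval between those endpoints, enclose a disk $\Delta$. No arc ends in the interior of that interval. Hence the remaining parts of $\alpha$ and $\beta$ stay outside $\Delta$, and any other arc which meets $\Delta$ does so in a single segment, running from the side on $\alpha$ to the side on $\beta$. Call these segments \emph{transversals}, and call the end of a transversal on $\alpha$ its \emph{foot}. There are $m\le n-2$ transversals.

Suppose that some transversals cross inside $\Delta$. Consider the ordered pairs $(p,q)$ of transversals such that the first crossing along $p$ after its foot is with $q$. Choose such a pair whose feet are as close as possible along $\alpha$, and let $\Delta'\subset\Delta$ be the triangle enclosed by $\alpha$, $p$ and $q$.

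We claim that $\Delta'$ is a face. Nothing crosses its side on $p$, and no transversal crosses $q$ twice. So any other transversal $r$ meeting $\Delta'$ has its foot strictly between those of $p$ and $q$, and leaves $\Delta'$ through $q$. The first crossing along $r$ then lies in the closed triangle $\Delta'$. It is a crossing either with $q$ or with another transversal whose foot is between those of $p$ and $q$. In both cases we get a pair with closer feet, a contradiction. This proves the claim.

Since $\Gamma$ has no directed cycle, we may perform a type III move on $\Delta'$. This removes one crossing from the interior of $\Delta$, and does not change $m$. After at most $\binom m2$ such moves the transversals are disjoint. The transversal nearest to $w$ then cuts off a triangular face, and a type III move takes it out of $\Delta$. After $m$ moves of this kind, $\Delta$ is empty. The total so far is at most $\binom m2+m\le\binom{n-1}2$.

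Now $w$ and the added crossing are the corners of an empty bigon, and $\alpha$ is the over-strand at both. A type II move removes them.
\end{proof}

\subsection{The sweep}

\begin{proposition}\label{prop:untangle}
Suppose $\Phi$ consists of $n$ eyes, and has $c$ crossings and no clasps. Then its link diagram can be reduced to the empty diagram by type III moves, crossing-removing type II moves, and deletions of crossingless circles which bound empty disks. At most $cn^2/4$ Reidemeister moves are needed. In particular, $\Phi$ represents an unlink.
\end{proposition}

\begin{proof}
We show, by induction from left to right, that for each regular $x$ the allowed operations turn the part of the diagram to the left of $x$ into a reduced diagram with graph $\Gamma_x$. Its arcs join the same pairs of endpoints as the eyes present at $x$. For $x\ll0$ both the diagram and the graph are empty. There are four kinds of singular value to pass.

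{\bf Left cusp.} We add an arc with no crossings. The diagram remains reduced, and its graph gains an isolated vertex.

{\bf Right cusp.} The arc of the eye in question has adjacent endpoints. It therefore has no crossings, and the disk it cuts off contains no other arc. The cusp closes it to a circle, which we delete.

{\bf Left end of a period.} The two arcs involved were not interlaced, so they did not cross. With the new crossing the diagram is still reduced, and its graph gains the same directed edge as the crossing graph.

{\bf Right end of a period.} The two arcs are joined by an edge $\alpha\to\beta$. By the definition of the crossing graph, $\alpha$ is the over-strand at the new crossing. The graph has no directed cycle, by Proposition \ref{prop:acyclic}. So Lemma \ref{lem:bigon} applies, and gives a reduced diagram with the required graph.

For $x\gg0$ we are left with the empty diagram. Each crossing is an end of exactly one period, so there are $c/2$ periods. If $c>0$ then $n\ge2$, and the number of moves is at most
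\[
\frac c2\left(\binom{n-1}{2}+1\right)\le\frac{cn^2}{4}.
\]
Each deletion removes a split unknotted component, so the link is an unlink.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}\label{subsec:proof}

Clearly (1) implies (2), and (2) implies both (3) and (4).

Assume (4). The tautological ruling allows us to apply Theorem \ref{thm:rutherford}. The coefficient of the highest power of $a$ in the polynomial of the unlink is $z^{1-n}$. Setting $z=1$, we see that $\Phi$ has exactly one normal ruling. So (4) implies (5). By Proposition \ref{prop:second}, (5) implies (6).

In particular (2) implies (6). Applying this to each pair of eyes shows that (3) implies (6). By Proposition \ref{prop:untangle}, (6) implies (2).

It remains to show that (2) implies (1), for which the argument is standard. We use two classification theorems. Every tight contact structure on $\bR^3$ is contactomorphic to the standard one \cite{El}. In the standard $\bR^3$, any two Legendrian unknots with $\tb=-1$ are Legendrian isotopic \cite{EF}.

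Thicken disjoint spanning disks of the components $\Lambda_i$ to disjoint open balls $B_i$. Each $B_i$ is tight, being an open subset of the standard $\bR^3$, and so is contactomorphic to the standard $\bR^3$. Using contact dilations and translations, choose in each $B_i$ a small Legendrian knot $\Lambda_i'$ whose front is an eye, in such a way that these eyes lie over disjoint intervals of the $x$-axis. Both $\Lambda_i$ and $\Lambda_i'$ are unknots in $B_i$ with $\tb=-1$, so they are Legendrian isotopic inside $B_i$. Together these isotopies carry $\Lambda$ to the standard unlink. \qed

\medskip
Theorem \ref{thm:monotone} follows from the implication from (2) to (6) and Proposition \ref{prop:untangle}.

\section{Further consequences and examples}

\subsection{Ribbon surfaces from rulings}

To a ruling one associates an abstract surface, made of a disk for each eye and a band for each switch \cite{K}. When there are no clasps, a surface with this handle decomposition can be embedded in the four-ball.

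\begin{proposition}\label{prop:ribbon}
Let $\Lambda$ be an oriented Legendrian link. Suppose that resolving $s$ positive crossings of its front gives a front consisting of $n$ eyes, with no clasps. Then $\Lambda$ bounds an oriented ribbon surface in $B^4$ with Euler characteristic $n-s=-\tb(\Lambda)$. No smooth oriented surface in $B^4$ with boundary $\Lambda$ and without closed components has larger Euler characteristic.
\end{proposition}

\begin{proof}
At a positive crossing of a front, both strands point to the right or both point to the left. So our resolutions respect the orientation, and $\Lambda$ is obtained from the resolved link by $s$ oriented band moves. The resolved link is an unlink by Theorem \ref{thm:main}. Its $n$ spanning disks and the $s$ bands form the required ribbon surface.

The remaining crossings are all between distinct components of an unlink, so their signs add up to zero. Hence the front of $\Lambda$ has writhe $s$. It has $n$ right cusps, so $\tb(\Lambda)=s-n$. The last assertion is then Rudolph's slice-Bennequin inequality \cite{Rud}, which gives $\chi\le-\tb(\Lambda)$ for every such surface.
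\end{proof}

Taking the $s$ crossings to be the switches of an oriented normal ruling gives Corollary \ref{cor:genus}. When every crossing is a switch there are no clasps, and one recovers the familiar formula for the slice genus of the positive knot so presented. The proposition allows any number of negative crossings.

\subsection{The role of the hypotheses}

The examples of \cite{BCW} mentioned in the introduction show that Theorem \ref{thm:main} fails if each component is only assumed to be Legendrian isotopic to an eye. We close with two more examples.

\begin{example}
The usual diagram of the Borromean rings consists of three round circles. Each has one minimum and one maximum of $x$ and no self-crossings. Each pair crosses twice, with the same circle over at both crossings. So the crossing graph can be defined as before, and by the proof of Proposition \ref{prop:untangle} it must contain a directed triangle for some $x$. This diagram violates rule \eqref{eq:rule}, on which Proposition \ref{prop:acyclic} depends.
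\end{example}

\begin{example}
It is not enough to assume that each component has two cusps. In the previous example, pull the three minima to the left and the three maxima to the right. This presents the Borromean rings as the plat closure of a six-strand braid, in which each component has one cap on each side. Multiplying the braid by a power of the full twist changes neither its permutation nor its plat closure. For a sufficiently large power of the appropriate sign, the product has a word all of whose crossings obey \eqref{eq:rule}. Replacing caps by cusps gives a front of the Borromean rings with two cusps on each component. By Theorem \ref{thm:main}, some component of this front crosses itself.
\end{example}

\end{document}
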